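\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\GN}{\Gamma_{\mathrm N}}
\newcommand{\GC}{\Gamma_{\mathrm C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}
\title{Two-Sided Nodal Measure Bounds for the Clamped--Navier Biharmonic Problem with an Arbitrary Partition of a $C^1$ Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
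\begin{document}
\maketitle

\begin{abstract}
We consider real eigenfunctions of $\Delta^2u=\lambda u$ on a bounded domain in $\R^n$, $n\ge2$, whose boundary is $C^1$, or Lipschitz with a small constant. The plate is clamped on an arbitrary measurable part of the boundary and satisfies Navier conditions on the rest. We prove $\HH^{n-1}(\{u=0\}\cap\Omega)\le C\lambda^{1/4}$, and the matching lower bound for all large $\lambda$. The constants are independent of the partition. In the plane the upper bound also holds on curvilinear polygons. The main tool is a weighted estimate up to a rough boundary, obtained from an interior Carleman inequality and a Liouville theorem in the half-space.
\end{abstract}

\section{Introduction and main statements}

Throughout, $\Omega$ is a bounded connected open subset of $\R^n$, $n\ge2$. A \emph{$\delta$-graph} is a $\delta$-Lipschitz function $\gamma:\R^{n-1}\to\R$ with $\gamma(0)=0$, and $D_\gamma=\{x_n>\gamma(x')\}$. We say that $\Omega$ has \emph{local Lipschitz constant $\delta$} if, for some $r_0>0$, each boundary point can be moved to the origin by a rigid motion after which
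\[
 \Omega\cap B_{r_0}=D_\gamma\cap B_{r_0}\quad\text{for some $\delta$-graph }\gamma .
\]
A $C^1$ domain has this property for every $\delta>0$.

Let $\GC\subset\partial\Omega$ be any measurable set and let $\GN=\partial\Omega\setminus\GC$. The mixed problem is
\begin{equation}\label{problem}
 \Delta^2u=\lambda u\ \text{ in }\Omega,\qquad
 u=\partial_\nu u=0\ \text{ on }\GC,\qquad u=\Delta u=0\ \text{ on }\GN .
\end{equation}
Give $X=\{w\in H^1_0(\Omega):\Delta w\in L^2(\Omega)\}$ the norm $\|\Delta w\|_2$. Let $\mathcal V$ be the closure in $X$ of $\{w\in H^2\cap H^1_0:\partial_\nu w=0\text{ a.e. on }\GC\}$; on a $C^{1,1}$ domain this set is already closed. An eigenfunction of \eqref{problem} is a nonzero $u\in\mathcal V$ with
\begin{equation}\label{weak}
 \int_\Omega\Delta u\,\Delta\phi=\lambda\int_\Omega u\phi\qquad(\phi\in\mathcal V).
\end{equation}

Our proofs use a consequence of \eqref{weak} in which the partition does not appear. Call a nonzero real $u\in X$ \emph{admissible} if $\Delta^2u=\lambda u$ in $\Omega$ and
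\begin{equation}\label{adm}
 \int_\Omega\Delta u\,\Delta(\chi u)\le\lambda\int_\Omega\chi u^2
 \qquad\text{for all }0\le\chi\in C_c^\infty(\R^n).
\end{equation}
For smooth data, \eqref{adm} says that $\Delta u\,\partial_\nu u\le0$ on $\partial\Omega$, where $\nu$ points outward. Write $k=\lambda^{1/4}$ and $\Z(u)=\{x\in\Omega:u(x)=0\}$. The choice $\chi=1$ on $\Omega$ gives
\begin{equation}\label{basic}
 \|\Delta u\|_2\le k^2\|u\|_2,\qquad\|\nabla u\|_2\le k\|u\|_2 .
\end{equation}
In particular $k\ge c_\Omega>0$, by Poincar\'e's inequality.

\begin{theorem}[Two-sided nodal bound]\label{main}
There is $\delta_n>0$ with the following property. If $\Omega$ has local Lipschitz constant $\delta_n$, there are $c,C,\lambda_0>0$, depending only on $\Omega$, such that every admissible $u$ satisfies
\begin{align}
 \HH^{n-1}(\Z(u))&\le C\lambda^{1/4},\label{upper}\\
 \HH^{n-1}(\Z(u))&\ge c\lambda^{1/4}\qquad\text{if }\lambda\ge\lambda_0.\label{lower}
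\end{align}
\end{theorem}

The threshold $\lambda_0$ is needed, since the first clamped eigenfunction of a ball has no interior zeros.

\begin{theorem}[Planar domains with corners]\label{corners}
Let $n=2$, and let $\partial\Omega$ be a finite disjoint union of piecewise $C^1$ Jordan curves with interior angles in $(0,2\pi)$. Then every admissible $u$ satisfies \eqref{upper}, with $C$ depending only on $\Omega$.
\end{theorem}

\begin{corollary}[Arbitrary partitions]
Both theorems apply to all real eigenfunctions of \eqref{problem}, with constants independent of $\GC$.
\end{corollary}
\begin{proof}
Multiplication by $\chi\in C_c^\infty(\R^n)$ is bounded on $X$ and preserves the set whose closure is $\mathcal V$. We may therefore take $\phi=\chi u$ in \eqref{weak}, which gives \eqref{adm} with equality. Tests in $C_c^\infty(\Omega)$ give the equation.
\end{proof}

The same proof covers every form domain between $C_c^\infty(\Omega)$ and $X$ that is stable under smooth multipliers, including $X$ itself.

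\paragraph{Earlier results.}
The closest result is that of Liu and Tian \cite{LT}. They prove \eqref{upper} when $\GC$ and $\GN$ are unions of whole boundary components, of class $C^\infty$ and $C^{2,\alpha}$ respectively, with a constant depending on their separation. They also exhibit one sequence on an annulus that attains this order. Their work builds on the theorem of Liu, Tian and Yang \cite{LTY} for fully clamped $C^\infty$ domains, which followed the analytic and piecewise analytic cases \cite{LZ,TY}. Theorem~\ref{main} lowers the regularity of both parts to $C^1$, lets them meet along any set, and shows that every high eigenfunction attains the order $\lambda^{1/4}$.

For the Dirichlet Laplacian, Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN} proved the sharp upper bound when the local Lipschitz constant is small. For that operator it is also known on quasiconvex domains \cite{ZZ} and polytopes \cite{CZ}; we do not treat these classes in general. Boundary Carleman and doubling estimates for plates with more regular boundaries are in \cite{LR,LTY,MRV,MRSV}. Kuperman, Lin and Mangoubi \cite{KLM} split clamped eigenfunctions of smooth domains into an oscillating and an exponential part and prove delocalization results near the boundary. Our lower bound combines the same splitting with the method of Donnelly and Fefferman \cite{DF}.

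\paragraph{Plan of the proof.}
We subdivide boundary cubes as in \cite{LMNN,Tol}, with a version of Logunov's hyperplane lemma \cite{Log} and with the frequency-dependent cube weight of \cite{LT,LTY}. The two analytic inputs are different from those of these papers. Proposition~\ref{weighted} shows that halving a radius multiplies a large doubling index by at most $1+\epsilon$. Proposition~\ref{low} produces zero-free boundary cubes at bounded index. Neither uses boundary traces of $\Delta u$ on the rough boundary. Section~\ref{s:energy} collects energy and interior estimates, Section~\ref{s:growth} states the two inputs and derives the subdivision rules, and Section~\ref{s:sum} proves the theorems. The inputs are proved in Appendices~\ref{a:weight} and~\ref{a:low}.

\section{Energy bounds and interior estimates}\label{s:energy}

We write $\|u\|_E$ for the $L^2(E)$ norm, $\Pi=\{x_n=0\}$ and $B_r^+=B_r\cap\R^n_+$. Solutions are extended by zero outside their domain. Let $D=D_\gamma$, let $O\subset\R^n$ be open and let $\mu\ge0$. The class $\A(D,O,\mu)$ consists of the real $u\in H^1_{\rm loc}(O)$ which vanish outside $D$, solve $\Delta^2u=\mu^4u$ in $D\cap O$, and for which $v=1_D\Delta u$ lies in $L^2_{\rm loc}(O)$ and satisfies
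\begin{equation}\label{localadm}
 \int\bigl(\chi v^2+2v\nabla\chi\cdot\nabla u+uv\Delta\chi\bigr)\le\mu^4\int\chi u^2
 \qquad(0\le\chi\in C_c^\infty(O)).
\end{equation}
In a boundary chart an admissible function belongs to this class with $\mu=k$. Dilation by $r$ about a boundary point preserves $\delta$ and replaces $\mu$ by $r\mu$. Solutions are analytic in $D\cap O$. If this set is connected, a nonzero solution thus has positive norm on each of its nonempty open subsets.

\begin{lemma}[Energy and compactness]\label{compact}
For $u\in\A(D,O,\mu)$ and $\zeta\in C_c^\infty(O)$,
\begin{equation}\label{cacc}
 \|\zeta^2v\|_O+\|\zeta\nabla u\|_O\le C_\zeta(1+\mu^2)\|u\|_{\supp\zeta}.
\end{equation}
Suppose $u_i\in\A(D_{\gamma_i},O,\mu_i)$ are bounded in $L^2_{\rm loc}(O)$, where $\gamma_i$ are $\delta_i$-graphs, $\delta_i\to0$ and $\mu_i\to\mu$. Then a subsequence converges in $H^1_{\rm loc}(O)$, and locally uniformly in $O\cap\R^n_+$, to some $U\in\A(\R^n_+,O,\mu)$.
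\end{lemma}
\begin{proof}
Since $\chi u\in H^1_0(D\cap O)$,
\begin{equation}\label{first}
 \int\chi|\nabla u|^2=-\int\chi uv-\int u\nabla\chi\cdot\nabla u .
\end{equation}
Put $a=\|\zeta^2v\|_O$, $b=\|\zeta\nabla u\|_O$ and $m=\|u\|_{\supp\zeta}$. Taking $\chi=\zeta^4$ in \eqref{localadm} and $\chi=\zeta^2$ in \eqref{first} gives $a^2\le\mu^4m^2+Ca(b+m)$ and $b^2\le2am+Cm^2$. This proves \eqref{cacc}.

Along a subsequence, $u_i\to U$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$, and $v_i\to1_{\R^n_+}\Delta U$ weakly in $L^2_{\rm loc}$. Interior estimates give the uniform convergence. The limit vanishes below $\Pi$, so it satisfies \eqref{first}. The right side of \eqref{first} passes to the limit, hence the gradients converge strongly. Now \eqref{localadm} follows for $U$ by lower semicontinuity.
\end{proof}

A function $U\in\A(\R^n_+,O,\mu)$ is locally $H^2$ up to $\Pi$, by odd reflection. Its mollifications $U_\epsilon$ in $x'$ are smooth up to $\Pi$. Indeed, all tangential derivatives of $U_\epsilon$ and $\Delta U_\epsilon$ are locally in $L^2$, and the equation then controls the normal ones. Green's formula gives
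\begin{equation}\label{green}
 \int_{\R^n_+}\bigl(\Delta U_\epsilon\,\Delta(\chi U_\epsilon)-\mu^4\chi U_\epsilon^2\bigr)
 =-\int_\Pi\chi\,\partial_nU_\epsilon\,\partial_n^2U_\epsilon .
\end{equation}
For $\chi\ge0$ the left side has a nonpositive limit as $\epsilon\to0$.

\subsection{Zeros and local averages in the interior}

Let $I=[-2,2]^n$, $\mathbb B=\{z\in\mathbb C^n:|z|<100n\}$ and $A=1000n$. If $\Delta^2u=\mu^4u$, the lift
\[
 \tfrac12(\cosh\mu t+\cos\mu t)\,u(x)-\tfrac12\mu^{-2}(\cosh\mu t-\cos\mu t)\,\Delta u(x)
\]
of \cite{LT} is harmonic in $(x,t)$; for $\mu=0$ it is read as a limit. Complexifying its Poisson integral and using \eqref{cacc}, we find that a solution in $B_{As}(x)$ has a holomorphic extension with
\begin{equation}\label{ext}
 \sup_{z\in\mathbb B}|u(x+sz)|\le C_ns^{-n/2}e^{C_n\mu s}\|u\|_{B_{As}(x)} .
\end{equation}
The next lemma is essentially due to Donnelly and Fefferman \cite{DF}. We prove the form that we need.

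\begin{lemma}[Holomorphic estimates]\label{holo}
Let $G$ be holomorphic in $\mathbb B$ and real at real points, with $|G|\le1$ and $\max_I|G|\ge e^{-L}$, $L\ge1$.
\begin{enumerate}
\item[(i)] $\HH^{n-1}(\{G=0\}\cap I)\le C_nL$.
\item[(ii)] Let $0<s\le1$ and $sL\le R$. On a set $E\subset[-1,1]^n$ of measure at least one,
\[
 |G(x)|\ge e^{-A_0L},\qquad s^{-n}\int_{x+[-s,s]^n}G^2\le C_{n,R}\,G(x)^2 ,
\]
where $A_0$ depends only on $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $f$ is holomorphic and $|f|\le1$ in the disc $|t|<10\rho$, and $\max_{[-\rho,\rho]}|f|\ge e^{-L'}$. Jensen's formula and Harnack's inequality give, on $|t|\le2\rho$,
\begin{equation}\label{factor}
 f=e^h\prod_{j=1}^m(t-t_j),\qquad|t_j|\le3\rho,\qquad m+|\re h|+|h'|\le C_\rho L' .
\end{equation}
Apply this on the lines through a maximum point of $|G|$ in $I$. Polar coordinates yield
\begin{equation}\label{logint}
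 \int_I\bigl|\log|G|\bigr|\le C_nL .
\end{equation}
By \eqref{factor} again, the number of zeros on a segment crossing $I$ in a coordinate direction is at most $C$ times the integral of $|\log|G||$ over that segment. The zero set is rectifiable, so the area formula for the $n$ coordinate projections proves (i).

For (ii), take $\rho=1$ and $L'\le C_nL$ in \eqref{factor}. Since $\log|1+w|\le\re w+|w|^2/2$, for real $|t|\le1$ and $|\sigma|\le s$ we have
\[
 \log\Bigl|\frac{f(t+\sigma)}{f(t)}\Bigr|\le CsL+s\Bigl|\sum_j\re\frac1{t-t_j}\Bigr|+s^2\sum_j\frac1{|t-t_j|^2}.
\]
The first sum is the Hilbert transform of a measure of mass at most $CL$. The second has integral at most $CL^2/\epsilon$ outside the intervals $|t-\re t_j|<\epsilon/L$. By the weak $(1,1)$ and Chebyshev inequalities,
\begin{equation}\label{line}
 \sup_{|\sigma|\le s}|f(t+\sigma)|\le C_{n,R,\epsilon}|f(t)|
 \quad\text{outside a subset of $[-1,1]$ of length }C\epsilon .
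\end{equation}
Put $G_0=G^2$ and $G_i(z)=(2s)^{-1}\int_{-s}^sG_{i-1}(z+te_i)\,dt$ for $1\le i\le n$. These functions are holomorphic and bounded by one for $|z|<99n$. Also $\int_IG_i\ge\int_{[-1,1]^n}G^2\ge e^{-CL}$ by \eqref{logint}, so the proof of \eqref{logint} applies to each $G_i$. Hence $G_{i-1}\ge e^{-C_nL}$ on $[-1,1]^n$ outside measure $1/(4n)$. Use \eqref{line} on the lines in direction $e_i$ that contain such a point. It gives $G_i\le C_{n,R}G_{i-1}$ outside a further set of measure $1/(4n)$. Removing these $2n$ sets leaves $E$.
\end{proof}

\section{Growth estimates near a rough boundary}\label{s:growth}

\subsection{A weighted estimate and almost monotonicity}

Let $O$ be bounded and open, and let $\kappa>0$. A function $\varphi$, smooth near $\overline O$, is a \emph{$\kappa$-weight on $O$} if $\partial_n\varphi>0$ on $\overline O\cap\Pi$ and, for some smooth $\beta$, its Hessian satisfies on $\overline O$
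\begin{equation}\label{W}
 \varphi''(\xi,\xi)+\beta|\xi|^2>0\quad(0\ne\xi\perp\nabla\varphi),\qquad
 \varphi''(\nabla\varphi,\nabla\varphi)>\beta|\nabla\varphi|^2+|\beta|\kappa^2 .
\end{equation}
Condition \eqref{W} survives small $C^2$ perturbations. For $\alpha>0$, $y\notin\overline O$ and small $\kappa$, it holds for
\begin{equation}\label{radial}
 \varphi=\alpha^{-1}\bigl(|x-y|^{\pm\alpha}-1\bigr),\qquad\beta=(\alpha/2\mp1)|x-y|^{\pm\alpha-2}.
\end{equation}
These functions $\varphi$ tend to $\pm\log|x-y|$ as $\alpha\to0$.

\begin{proposition}[Weighted estimate up to the boundary]\label{weighted}
Let $\varphi$ be a $\kappa$-weight on $O$ and let $K\subset O$ be compact. There are $\delta_0,\tau_0,C>0$ such that, for every $\delta_0$-graph $\gamma$ and $u\in\A(D_\gamma,O,\mu)\cap L^2(O)$,
\[
 \|e^{\tau\varphi}u\|_O\le C\tau^3\|e^{\tau\varphi}u\|_{O\setminus K}
 \qquad\text{whenever }\tau\ge\max\{\tau_0,\mu/\kappa\}.
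\]
\end{proposition}

The proof is in Appendix~\ref{a:weight}. We mostly use the following consequence. Let $E_0\subset O\cup E_1$ and $\varphi_2<\varphi_0<\varphi_1$. Suppose that $\varphi\le\varphi_1$ on $O$, that $\varphi\ge\varphi_0$ on $E_0\cap O$, and that $\varphi\le\varphi_2$ on $O\setminus(K\cup E_1)$. Then
\begin{equation}\label{interp}
 \|u\|_{E_0}\le e^{C_\theta(1+\mu)}\|u\|_{E_1}^\theta\|u\|_{O\cup E_1}^{1-\theta}
 \qquad\text{for }0<\theta<\frac{\varphi_0-\varphi_2}{\varphi_1-\varphi_2}.
\end{equation}
Indeed, the proposition gives
\[
 \|u\|_{E_0}\le C\tau^3\bigl(e^{\tau(\varphi_1-\varphi_0)}\|u\|_{E_1}+e^{-\tau(\varphi_0-\varphi_2)}\|u\|_{O\cup E_1}\bigr).
\]
Take $\tau=\tau_0+\mu/\kappa+(\varphi_1-\varphi_2)^{-1}\log(\|u\|_{O\cup E_1}/\|u\|_{E_1})$. The strict inequality for $\theta$ absorbs $\tau^3$.

With $\varphi=|x-y|^{-1}$ on an annulus placed far above $\Pi$, we obtain the interior inequality
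\begin{equation}\label{three}
 \|u\|_{B_{2s}(y)}\le e^{C(1+\mu s)}\|u\|_{B_s(y)}^\theta\|u\|_{B_{4s}(y)}^{1-\theta}
\end{equation}
for all solutions in $B_{4s}(y)$. Fix $\ell_0=1/(100n)$.

\begin{lemma}[Boundary growth and observation]\label{growth}
Let $\gamma$ be a $\delta$-graph, $0\ne u\in\A(D_\gamma,B_3,\mu)$ and $N(r)=\log(\|u\|_{B_{2r}}/\|u\|_{B_r})$.
\begin{enumerate}
\item[(i)] If $\epsilon>0$ and $\delta\le\delta(n,\epsilon)$, then $N(1/2)\le(1+\epsilon)N(1)+C_\epsilon(1+\mu)$.
\item[(ii)] Let $\delta\le\delta(n)$. If a ball $B\subset D_\gamma\cap B_1$ has radius and distance to $\partial D_\gamma$ at least $\sigma$, then $\|u\|_B\ge e^{-C_\sigma(1+\mu+N(1))}\|u\|_{B_2}$.
\item[(iii)] Let $0<\sigma<\ell_0/10$, $\delta\le\delta(n,\sigma)$ and $\Sigma_\sigma=\{|x'|<\ell_0/2,\ 0<x_n<\sigma\}$. Then
\[
 \|u\|_{\Sigma_\sigma}\ge e^{-A_1N(1)-C_\sigma(1+\mu)}\|u\|_{B_2},
\]
where $A_1$ depends on $n$ but not on $\sigma$.
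\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take $O=\{\frac12-\alpha<|x|<2\}$, $K=\{\frac12\le|x|\le2-\alpha\}$, $E_1=B_{1/2}$ and $E_0=B_1$. For $0<\alpha'\ll\alpha$, the function $\alpha^{-1}(|x|^{-\alpha}-1)+\alpha'x_n$ is a weight. As $\alpha\to0$ the levels $(\varphi_1,\varphi_0,\varphi_2)$ tend to $(\log2,0,-\log2)$. Thus every $\theta<1/2$ is available in \eqref{interp}, which reads $\theta N(1/2)\le(1-\theta)N(1)+C(1+\mu)$.

(ii) Let $y=\ell_0e_n/20$ and $B_*=B_{\ell_0/100}(y)$. Since $y_n>0$, the function $|x-y|^{-1}$ is a weight on $O=\{\ell_0/200<|x-y|<1.9\}$. With $K=\{\ell_0/100\le|x-y|\le1.5\}$, $E_1=B_*$ and $E_0=B_1$ we get
\begin{equation}\label{star}
 \|u\|_{B_*}\ge e^{-C_n(1+\mu+N(1))}\|u\|_{B_2}.
\end{equation}
Chains of at most $C_\sigma$ inequalities \eqref{three} transfer this bound to $B$.

(iii) Now let $y=-\ell_0e_n$, $\varphi=|x-y|^{-1}$, $E_1=\Sigma_\sigma$, $E_0=B_*$, and
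\[
 O=\{x_n>\sigma/4,\ |x-y|<1.1\ell_0\},\qquad K=\{x_n\ge\sigma/2,\ |x-y|\le1.09\ell_0\}.
\]
Here $\overline O\cap\Pi$ is empty. The levels $1/\ell_0$, $1/(1.06\ell_0)$ and $1/(1.09\ell_0)$ do not depend on $\sigma$, so neither does $\theta$. Combine \eqref{interp} with \eqref{star}.
\end{proof}

\subsection{Boundary cubes and their children}

For a closed cube $Q\subset\R^{n-1}$ of side $\ell(Q)$, let $x_Q$ be the point of the graph over its center. Put
\[
 r_Q=\ell(Q)/\ell_0,\qquad\mu(Q)=kr_Q,\qquad
 N(Q)=\sup_{x\in\partial D_\gamma,\ x'\in Q}\log\frac{\|u\|_{B_{2r_Q}(x)}}{\|u\|_{B_{r_Q}(x)}} .
\]
Given an integer $J$, the \emph{children} of $Q$ are its $2^{J(n-1)}$ dyadic subcubes of side $2^{-J}\ell(Q)$. Write $p=2^{-J(n-1)}$. The \emph{cap} over $Q$ is $\widehat Q=\{x'\in Q,\ 0<x_n-\gamma(x')\le\ell(Q)\}$, and the \emph{band} of $Q$ is the part of the cap where $x_n-\gamma(x')>2^{-J}\ell(Q)$. Let $b(Q)$ be $\ell(Q)^{1-n}$ times the nodal measure in the band.

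All cubes below descend from a root $Q_0$, and we assume
\begin{equation}\label{root}
 0\ne u\in\A\bigl(D_\gamma,B_{4r_{Q_0}}(x_{Q_0}),k\bigr),\qquad\gamma\text{ a $\delta$-graph}.
\end{equation}

\begin{lemma}[Mean decay of the index]\label{drift}
For each $J\ge4A_1+4$ there are $\delta_1>0$ and $A_2,C_0\ge1$, depending on $n$ and $J$, such that for $\delta\le\delta_1$ the quantity $F=1+N+A_2\mu$ satisfies
\[
 p\sum_{q\text{ child of }Q}F(q)\le(1-p/4)F(Q)+C_0,\qquad b(Q)\le C_0F(Q).
\]
\end{lemma}
\begin{proof}
Rescale so that $x_Q=0$ and $r_Q=1$, and write $N=N(Q)$, $\mu=\mu(Q)$. Choose $\epsilon$ with $(1+\epsilon)^J\le1+p/4$. By Lemma~\ref{growth}(i), every child satisfies $N(q)\le(1+p/4)N+C(1+\mu)$.

Suppose that every child has $N(q)>N/2$. Over each $q$ choose a graph point $y_q$ whose index at radius $2^{-J}$ exceeds $N/2$. By Lemma~\ref{growth}(i), its index at each radius $2^{-j}$, $1\le j\le J$, is at least $N/4-C(1+\mu)$. Adding these inequalities gives
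\[
 \|u\|_{B_{2^{-J}}(y_q)}\le e^{-JN/4+C(1+\mu)}\|u\|_{B_2}.
\]
For $\delta\le2^{-J}$ these balls cover $\Sigma_\sigma$ with $\sigma=2^{-J}\ell_0$. Since $J/4\ge A_1+1$, Lemma~\ref{growth}(iii) forces $N\le C(1+\mu)$.

Thus either $N\le C(1+\mu)$, or some child has $N(q)\le N/2$. In both cases $p\sum_qN(q)\le(1-p/4)N+C(1+\mu)$. As $\mu(q)\le\mu/2$, the first assertion follows with $A_2=4C$.

For the second, cover the band by $C_J$ cubes $x+sI$ with $s=c_J$ and $B_{2As}(x)\subset D_\gamma\cap B_1$. By \eqref{ext} and Lemma~\ref{growth}(ii), Lemma~\ref{holo}(i) applies on each with $L\le C_JF(Q)$.
\end{proof}

At bounded index we compare $u$ with two compact subsets of $L^2(B_3)$:
\[
 \G=\{(y_n)_+W:\ \Delta W=0\text{ and }0<W\le\Lambda\text{ in }B_3^+,\ W(e_n)=1\},\qquad
 \T=\{(y_n)_+^3\}.
\]
We take $\Lambda\ge3$, so that $\G$ contains the Navier profile $(y_n)_+$ and the clamped profile $(y_n)_+^2$. The profile in $\T$ satisfies both boundary conditions. A cube $Q$ has \emph{type $\G$}, or \emph{type $\T$}, if a real multiple of $u(x_Q+r_Q\,\cdot)$ lies within distance $\eta$ of that set.

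\begin{proposition}[Cubes of bounded index]\label{low}
There are $\Lambda,\eta,N_1$ and $J\ge4A_1+4$, depending only on $n$, with the following property. For every $N_0$ there are $\delta_*\in(0,1)$ and $j_0$ such that, if $\delta\le\delta_*$ and $\mu(Q)\le\delta_*$, then:
\begin{enumerate}
\item[(i)] If $Q$ has type $\G$, then $b(Q)=0$ and all its children have type $\G$.
\item[(ii)] If $Q$ has type $\T$, then $N(Q)\le N_1$. Moreover, either $b(Q)=0$ and all its children have type $\T$, or $Q$ has a descendant of type $\G$ within $j_0$ generations.
\item[(iii)] If $N(Q)\le N_0$, then $Q$ has a descendant of type $\G$ or $\T$ within $j_0$ generations.
\end{enumerate}
\end{proposition}

This is proved in Appendix~\ref{a:low}. From now on $J$ has the value given here.

\section{Summation, the two global bounds and corners}\label{s:sum}

\begin{theorem}[Local measure estimate]\label{local}
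If \eqref{root} holds and $\delta$ is below a dimensional constant, then
\[
 \HH^{n-1}(\{u=0\}\cap\widehat Q_0)\le C_n\bigl(1+N(Q_0)+\mu(Q_0)\bigr)\ell(Q_0)^{n-1}.
\]
\end{theorem}
\begin{proof}
Put $F_0=\max\{8C_0/p,\ 1+N_1+A_2\}$ and use Proposition~\ref{low} with $N_0=F_0$. Fix an integer $m$. Set $\Theta(Q)=0$ for cubes more than $m$ generations below $Q_0$, and otherwise
\[
 \Theta(Q)=b(Q)+p\sum_{q\text{ child of }Q}\Theta(q).
\]
The bands of all generations cover $\widehat Q_0$. It therefore suffices to prove $\Theta(Q_0)\le CF(Q_0)$ uniformly in $m$.

Let $S$ be the supremum of $\Theta$ over cubes with $F\le F_0$, and $S=0$ if there are none. It is finite because of the truncation. When $F(Q)>F_0$, the mean of $F$ over the children is at most $(1-p/8)F(Q)$. Induction from generation $m$ upward gives
\begin{equation}\label{SF}
 \Theta(Q)\le S+C_1F(Q)\quad\text{for all }Q,\qquad C_1=8C_0/p .
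\end{equation}
It remains to bound $S$.

Let $F(Q)\le F_0$. By Lemma~\ref{drift}, the mean of $F$ over each generation below $Q$ is at most $F_0$. Let $q$ be a descendant $j$ generations down. Applying \eqref{SF} to the other cubes of that generation gives
\begin{equation}\label{save}
 \Theta(Q)\le(jC_0+C_1)F_0+(1-p^j)S+p^j\Theta(q).
\end{equation}
Consider cubes with $\mu\le\delta_*$. Those of type $\G$ have $\Theta=0$, by Proposition~\ref{low}(i). Those of type $\T$ have $F\le F_0$ and satisfy
\begin{equation}\label{typeT}
 \Theta\le(j_0C_0+C_1)F_0+(1-p^{j_0})S .
\end{equation}
This again follows by upward induction. In the first alternative of Proposition~\ref{low}(ii), $\Theta(Q)$ is a mean over children of type $\T$. In the second we use \eqref{save} with $\Theta(q)=0$.

Finally choose $j_1$ with $2^{-Jj_1}F_0\le\delta_*$. A cube with $F\le F_0$ has a descendant $j_1$ generations down with $F\le F_0$ and $\mu\le\delta_*$. Proposition~\ref{low}(iii) supplies a cube of type $\G$ or $\T$ within $j_0$ further generations. By \eqref{save} and \eqref{typeT},
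\[
 S\le C+(1-p^{j_1+2j_0})S .
\]
Hence $S\le C_n$.
\end{proof}

\begin{remark}[Choice of constants]
The numbers $A_1,\Lambda,\eta$ come first and determine $J$. Lemma~\ref{drift} then fixes $\delta_1,A_2,C_0$, and with them $F_0$. Only afterwards are $\delta_*$ and $j_0$ chosen. Decreasing $\delta$ changes none of the earlier constants.
\end{remark}

\subsection{The upper bound}

From here on $\|u\|_\Omega=1$, and constants may depend on $\Omega$. Recall that $1+k\le Ck$.

\begin{proof}[Proof of \eqref{upper}]
Let $r=r_0/10$. Cover $\overline\Omega$ by finitely many boundary balls of radius $r$ and balls compactly contained in $\Omega$. On one of them $u$ has norm at least $c$. If it is a boundary ball, its doubling index is bounded, and Lemma~\ref{growth}(ii) gives an interior ball of fixed size and depth with norm at least $e^{-Ck}$. Since $\Omega$ is connected, chains of inequalities \eqref{three} give in both cases
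\begin{equation}\label{seed}
 \|u\|_{B_s(y)}\ge e^{-C_sk}\qquad\text{whenever }B_{2s}(y)\subset\Omega .
\end{equation}
Every boundary ball of radius $r$ contains such a ball with $s=r/10$. Thus the roots with $r_{Q_0}=r$ centered at the origins of the charts have $N(Q_0)\le Ck$. Finitely many of their caps cover a collar of $\partial\Omega$, where Theorem~\ref{local} bounds the nodal measure by $Ck$. On the rest of $\Omega$ use \eqref{ext}, \eqref{seed} and Lemma~\ref{holo}(i).
\end{proof}

\subsection{The lower bound}

The constant in the exponent of \eqref{seed} is too large for the lower bound. We need to know that $u$ does not decay quickly away from the boundary.

\begin{lemma}[Slow decay into the interior]\label{slow}
Let $\varepsilon>0$, and let $\Omega$ have local Lipschitz constant $\delta\le\delta(n,\varepsilon)$. There are $h,k_0>0$, depending on $\Omega$ and $\varepsilon$, such that for $k\ge k_0$ some $x_0\in\Omega$ satisfies
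\[
 \dist(x_0,\partial\Omega)\ge h,\qquad|u(x_0)|\ge e^{-\varepsilon hk}.
\]
\end{lemma}
\begin{proof}
Put $\kappa=20/\varepsilon$ and
\[
 \varphi=x_n+x_n^2-2t|x'|^2,\quad O=\{|x'|<3,\ |x_n|<2t\},\quad K=\{|x'|\le2,\ |x_n|\le t\}.
\]
We have $\varphi''(\xi,\xi)\ge-4t|\xi|^2$ and $\varphi''(\nabla\varphi,\nabla\varphi)=2+O(t)$. So for small $t=t(\varepsilon)$ this is a $\kappa$-weight with $\beta=5t$.

Let $\delta\le\min\{\delta_0,t/10\}$, and rescale a chart by $r=r_0/10$. Then $\varphi\ge-3t$ on $D_\gamma\cap B_t$. The set $D_\gamma\cap O\setminus K$ consists of points with $|x'|>2$, where $\varphi\le-5t$, and points with $x_n>t$, where $\varphi\le3t$. The latter correspond to points of $\Omega_h=\{x\in\Omega:\dist(x,\partial\Omega)\ge h\}$, where $h=tr/2$.

Apply Proposition~\ref{weighted} with $\tau=kr/\kappa$, and sum over finitely many boundary balls of radius $tr$ covering $\Omega\setminus\Omega_h$. This gives
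\[
 1\le\|u\|_{\Omega_h}+C\tau^3\bigl(e^{-2t\tau}+e^{6t\tau}\|u\|_{\Omega_h}\bigr).
\]
For large $k$ it follows that $\max_{\Omega_h}|u|\ge e^{-7t\tau}\ge e^{-\varepsilon hk}$.
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
Write $u=u_o+u_e$ with $u_o=\frac12(u-k^{-2}\Delta u)$ and $u_e=\frac12(u+k^{-2}\Delta u)$. Then $\Delta u_o=-k^2u_o$, $\Delta u_e=k^2u_e$, and $\|u_e\|_\Omega\le1$ by \eqref{basic}. Take $x_0,h$ from Lemma~\ref{slow}, for a dimensional $\varepsilon\le1/(2A)$ specified below. The mean value identity $u_e(x)\int_{B_{h/2}}e^{ky_1}dy=\int_{B_{h/2}(x)}u_e$ gives
\begin{equation}\label{evan}
 |u_e|\le Ce^{-hk/4}\quad\text{on }B_{h/2}(x_0).
\end{equation}

Let $j$ be the regular radial solution of $\Delta j+j=0$ with $j(0)=1$, and fix $R>1$ with $j(R-1)<0$. Put $s=\varepsilon h$, and let $G$ be $u(x_0+sz)$ divided by $C_ns^{-n/2}e^{C_nks}$. For large $k$, \eqref{ext} shows that Lemma~\ref{holo} applies with $L=C_2ks$, where $C_2$ is dimensional. Choose $\varepsilon$ so that $A_0C_2\varepsilon\le1/8$. Part (ii) of that lemma, with half-side $R/(ks)$, gives a set $E'\subset x_0+[-s,s]^n$ of measure at least $s^n$ on which
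\[
 |u(x)|\ge e^{-hk/8},\qquad k^n\int_{B_{R/k}(x)}u^2\le Cu(x)^2 .
\]

For $x\in E'$ let $P(y)=u_o(x+y/k)/u(x)$. By \eqref{evan}, $P$ differs from $u(x+y/k)/u(x)$ by $O(e^{-hk/8})$ on $B_R$. Also $\Delta P+P=0$ and $\|P\|_{B_R}\le C$. The value $P(0)$ is close to one, and the mean of $P$ over $\partial B_{R-1}$ is $j(R-1)P(0)$. By the interior gradient bound for $P$, the ball $B_{R/k}(x)$ therefore contains two balls of radius $c/k$ on which $u$ has opposite signs. Each segment joining them contains a zero. Projecting along the line of centers shows that the nodal measure in $B_{R/k}(x)$ is at least $ck^{1-n}$.

A maximal $2R/k$-separated subset of $E'$ has at least $ck^n$ points. Summing over it proves \eqref{lower} and completes the proof of Theorem~\ref{main}.
\end{proof}

\subsection{Corners in the plane}

\begin{proof}[Proof of Theorem~\ref{corners}]
Place a vertex at the origin, let $\Sigma$ be its tangent sector, and put $a(r)=\|u\|_{\{0.99r<|x|<1.01r\}}$.

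\emph{Step 1. Three annuli.}
In $B_4$, the two sides of $r^{-1}\Omega$ are parts of $\delta$-graphs over the sides of $\Sigma$, with $\delta\to0$ as $r\to0$. Take \eqref{radial} with $y=0$, small $\alpha$ and either sign. Add a small multiple of a smooth function of the angle whose inward normal derivative is positive on both sides of $\Sigma$, and call the sum $\varphi$.

For $x\in\overline\Sigma$ with $\frac12\le|x|\le2$, apply Proposition~\ref{weighted} to $u_r=u(r\,\cdot)$ with $O=B_{3s}(x)$, $K=\overline{B_{2s}(x)}$ and the weight $\varphi-\epsilon|\cdot-x|^2$. Here $\epsilon$ and $s=s(x)<10^{-3}$ are small. If $x$ lies on a side we use the coordinates of that side; otherwise we regard $O$ as a ball above $\Pi$. For small $r$ and $\tau\ge C(1+kr)$ we get
\[
 \|e^{\tau\varphi}u_r\|_{B_s(x)}\le C\tau^3e^{-3\epsilon s^2\tau}\|e^{\tau\varphi}u_r\|_{B_{3s}(x)} .
\]
Sum over a finite cover and absorb the part of the right side lying in $\{\frac12\le|x|\le2\}$. Since $\varphi$ is close to $\pm\log|x|$, there is $r_*>0$ such that
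\[
 a(r)\le e^{0.9\tau}a(2^{\pm1}r)+e^{-0.6\tau}a(2^{\mp1}r)\qquad(r\le r_*,\ \tau\ge C(1+kr)).
\]
For $r_1\in[r_*/2,r_*]$ set $h_j=-\log a(2^{-j}r_1)\ge0$. Choosing $\tau$ so that the last term is at most $a(r)/2$ gives, for both signs,
\begin{equation}\label{annuli}
 h_{j\pm1}-h_j\le\tfrac32(h_j-h_{j\mp1})_++C(1+2^{-j}k)\qquad(j\ge1).
\end{equation}

\emph{Step 2. Mass away from the vertices.}
Suppose $\|u\|_{B_{r_*/4}}\ge c$. The exterior of $\Omega$ contains a truncated sector at the origin, so $\|u\|_{B_\rho}\le C\rho\|\nabla u\|_\Omega\le C\rho k$. Hence we can choose $r_1$ and $m\ge1$ with $2^m\le Ck$ and $h_m\le C\log(2+k)$. Iterating \eqref{annuli} with the lower sign gives
\[
 (h_j-h_{j+1})_+\le(3/2)^{m-j}h_m+C2^{-j}k\qquad(0\le j\le m),
\]
and summation gives $h_0\le Ck$. In every case, therefore, $u$ has norm at least $e^{-Ck}$ outside a fixed neighborhood of the vertices. The proof of \eqref{seed} now applies, with an initial index at most $Ck$. As before, the nodal length outside any fixed neighborhood of the vertices is at most $Ck$.

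\emph{Step 3. Summation at a vertex.}
Take $r_1=r_*$. By \eqref{seed}, $h_1\le Ck$, so \eqref{annuli} with the upper sign gives $h_j\le C(3/2)^jk$. After dilation to unit size, the sets $\Omega\cap\{2^{-j-1}r_*\le|x|\le2^{-j+1}r_*\}$ are covered by boundedly many caps and interior balls of fixed size, joined by chains of bounded length. Repeat the proof of \eqref{upper} there, starting from the lower bound $e^{-h_j}$ and the upper bound $\|u\|_\Omega=1$. All the indices involved are at most $C(h_j+k)$. The nodal length in the $j$th set is thus at most $C2^{-j}(3/2)^jk$, which is summable.
\end{proof}

\appendix

\section{The weighted estimate}\label{a:weight}

\noindent\textbf{Role in the main text.}\enspace
This appendix proves Proposition~\ref{weighted}, on which Lemmas~\ref{growth} and~\ref{slow} and Theorem~\ref{corners} rest. An interior Carleman inequality confines any failure of the estimate to a layer of width $O(1/\tau)$. A Liouville theorem then excludes that layer.

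We use a regularized distance in the manner of \cite{Lie}. Let $\gamma_t$ be the mollification of $\gamma$ at scale $t$. Its derivatives of order $j\ge1$ in $(x',t)$ are $O(\delta t^{1-j})$. For small $\delta$, the equation $x_n=d+\gamma_d(x')$ therefore defines $d\in C^\infty(D_\gamma)$ with
\[
 \tfrac12d\le x_n-\gamma(x')\le2d,\qquad|\nabla d-e_n|\le C\delta,\qquad|D^jd|\le C\delta d^{1-j}\quad(2\le j\le4).
\]

\begin{lemma}[Carleman inequality with a distance gain]\label{carleman}
Let $\varphi$ be a $\kappa$-weight on $O$. There are $M\ge2$ and $C$ such that, for small $\delta$, large $\tau$, $\mu\le\kappa\tau$ and $s\in\{1,2\}$,
\[
 \tau\|d^{-s-1}e^{\tau\varphi}w\|\le C\|d^{-s}e^{\tau\varphi}(\Delta\pm\mu^2)w\|
 \qquad\bigl(w\in C_c^\infty(O\cap\{\tau d>M\})\bigr).
\]
\end{lemma}
\begin{proof}
Let $\Phi=\tau\varphi-s\log d$ and $z=e^\Phi w$, with $w$ real. On the support, $\nabla\Phi=\tau(\nabla\varphi+O(1/M))$. Below, $c$ and $C$ are independent of small $\delta$ and of large $M$ and $\tau$. The conjugated operator is $\mathsf S+\mathsf A$, where $\mathsf S=\Delta+|\nabla\Phi|^2\pm\mu^2$ and $\mathsf A=-2\nabla\Phi\cdot\nabla-\Delta\Phi$. The standard commutator identity is
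\begin{gather*}
 \|(\mathsf S+\mathsf A)z\|^2=\|\mathsf Sz\|^2+\|\mathsf Az\|^2+4I(\tau\varphi)+4sI(-\log d),\\
 I(\psi)=\int\psi''(\nabla z,\nabla z)+\bigl(\psi''(\nabla\Phi,\nabla\Phi)-\tfrac14\Delta^2\psi\bigr)z^2 .
\end{gather*}
For smooth $f$, integration by parts also gives
\begin{equation}\label{mult}
 \int f\mathsf e=-\int fz\,\mathsf Sz+\tfrac12\int z^2\Delta f,\qquad
 \mathsf e=|\nabla z|^2-(|\nabla\Phi|^2\pm\mu^2)z^2 .
\end{equation}

By \eqref{W} and compactness, for large $M$,
\begin{gather*}
 \varphi''(\xi,\xi)+\beta|\xi|^2+C\tau^{-2}(\xi\cdot\nabla\Phi)^2\ge0\qquad(\xi\in\R^n),\\
 \varphi''(\nabla\Phi,\nabla\Phi)-\beta(|\nabla\Phi|^2\pm\mu^2)\ge c\tau^2 .
\end{gather*}
Hence $I(\tau\varphi)\ge c\tau^3\|z\|^2-\tau\int\beta\mathsf e-C\tau^{-1}\|\nabla\Phi\cdot\nabla z\|^2$. Use \eqref{mult} with $f=\beta$, and $|\Delta\Phi|\le C(\tau+d^{-2})$, to obtain
\[
 I(\tau\varphi)\ge(c\tau^3-C\tau^2)\|z\|^2-\tfrac18\|\mathsf Sz\|^2-C\tau^{-1}\|\mathsf Az\|^2-C\|z/d^2\|^2 .
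\]

Next, $(-\log d)''=d^{-2}(\nabla d\otimes\nabla d+O(\delta))$ and $|\Delta^2\log d|\le Cd^{-4}$. Since $\partial_n\varphi>0$ on $\overline O\cap\Pi$, there is a fixed $d_0>0$ such that $\nabla d\cdot\nabla\Phi\ge c\tau$ where $d\le d_0$. By \eqref{mult} with $f=d^{-2}$,
\[
 \|d^{-1}\nabla z\|^2\le C\tau^2\|z/d\|^2+\|\mathsf Sz\|^2+C\|z/d^2\|^2 .
\]
Consequently
\[
 I(-\log d)\ge(c-C\delta)\tau^2\|z/d\|^2-C\tau^2\|z\|^2-C\delta\|\mathsf Sz\|^2-C\|z/d^2\|^2 .
\]
Finally $\|z/d^2\|\le M^{-1}\tau\|z/d\|$. For small $\delta$ and large $M,\tau$ all negative terms are absorbed, leaving $\|(\mathsf S+\mathsf A)z\|^2\ge c\tau^2\|z/d\|^2$.
\end{proof}

\begin{lemma}[Absence of surface waves]\label{liouville}
Let $U\in\A(\R^n_+,\R^n,\mu)$. Suppose $(1+|x|)^{-l}e^{a\cdot x}U\in L^2$ for some $l\in\mathbb N$ and some $a\in\R^n$ with $a_n>0$. Then $U=0$.
\end{lemma}
\begin{proof}
Write $t=x_n$, $Z=e^{a'\cdot x'}U$ and $Y=e^{a'\cdot x'}\Delta U$, and fix $0<b<a_n$. Put $H^s_l=(1+|x'|^2)^lH^s(\R^{n-1})$. By \eqref{cacc} and local $H^2$ estimates, $e^{bt}D^\alpha Z\in L^2(\R_+;H^0_l)$ for $|\alpha|\le2$. With $z(\xi)=\sum_{j<n}(\xi_j+ia_j)^2$, the equation becomes
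\[
 \partial_t^2Z=z(D')Z+Y,\qquad\partial_t^2Y=z(D')Y+\mu^4Z .
\]
It follows that each $\partial_t^jZ$ is continuous on $[0,\infty)$ with values in some $H^{-s}_l$, where its norm is $O(e^{-bt})$. We have $Z(0)=0$ and $f:=\partial_tZ(0)\in H^{1/2}_l$. Put $g=\partial_t^2Z(0)$. The tangential Fourier transform satisfies
\[
 (\partial_t^2-m_+^2)(\partial_t^2-m_-^2)\widehat Z=0,\qquad m_\pm=\sqrt{z(\xi)\pm\mu^2},\quad\re m_\pm\ge0 .
\]
Since $2(\re\sqrt w)^2=|w|+\re w$, the functions $\re m_\pm$ are continuous and $\re m_-\le\re m_+$. Each $m_\pm$ is smooth where its real part is positive.

We use the following principle. Suppose a vector of distributions solves $\partial_ty=\mathsf B(\xi)y$ on an open set, where $\mathsf B$ is smooth and its eigenvalues have real parts greater than $-b$. If $y=O(e^{-bt})$ as a distribution of fixed order, then $y=0$ there. Indeed, for a test function $\theta$,
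\[
 \langle y(t_0),\theta\rangle=\langle y(t),e^{-(t-t_0)\mathsf B^T}\theta\rangle\to0\qquad(t\to\infty).
\]
We apply this to the companion systems of scalar equations.

On $\{\re m_+<b\}$ it gives $\widehat Z=0$. On $\{\re m_-<b,\ \re m_+>0\}$ it gives $(\partial_t+m_+)\widehat Z=0$, and then $\widehat Z=0$ because $Z(0)=0$. So $\widehat Z$ is supported in $\{\re m_-\ge b\}$. On $\{\re m_->0\}$ the principle gives
\begin{equation}\label{second}
 (\partial_t+m_+)(\partial_t+m_-)\widehat Z=0 .
\end{equation}
Choose a smooth $0\le\zeta\le1$, equal to one on $\{\re m_-\ge b/2\}$ and supported in $\{\re m_-\ge b/4\}$. The symbol $m=\zeta(m_++m_-)+1-\zeta$ has bounded derivatives of all positive orders, and $\re m\ge c>0$. At $t=0$, \eqref{second} says that $g=-m(D')f$.

Let $P=(1+\epsilon^2|x'|^2)^l$ and $f_1=f/P\in H^{1/2}$. As $P$ is a polynomial, Leibniz's formula is a finite sum and gives
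\[
 g/P=-m(D')f_1+\mathsf Rf_1,\qquad\|\mathsf R\|_{L^2\to L^2}\le C\epsilon .
\]
In particular $g\in H^{-1/2}_l$. We may therefore pass to the limit in \eqref{green}, and find $\langle g,\chi f\rangle\ge0$ for $0\le\chi\in C_c^\infty(\R^{n-1})$. Take for $\chi$ the product of $P^{-2}$ with expanding cutoffs. Plancherel's theorem gives
\[
 0\le\langle g/P,f_1\rangle\le-(c-C\epsilon)\|f_1\|_2^2 .
\]
For small $\epsilon$ this forces $f=0$, and \eqref{second} then gives $Z=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{weighted}]
Put $\omega=(1+\tau d)^{-3}e^{\tau\varphi}$ and $\mathcal E=\|e^{\tau\varphi}u\|_{O\setminus K}$. It is enough to prove $\|\omega u\|_O\le C\mathcal E$.

\emph{Step 1. Reduction to the layer.}
Choose $\chi\in C_c^\infty(O)$ equal to one near $K$. Let $\vartheta$ be a smooth function of $\tau d$ that vanishes for $\tau d\le2M$ and equals one for $\tau d\ge3M$. Put $w=\chi\vartheta u$. Apply Lemma~\ref{carleman} to $w$ with $s=2$, and to $(\Delta+\mu^2)w$ with $s=1$. This gives
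\[
 \|(\tau d)^{-3}e^{\tau\varphi}w\|\le C\tau^{-4}\|(\tau d)^{-1}e^{\tau\varphi}[\Delta^2,\chi\vartheta]u\| .
\]
We have $|D^j(\chi\vartheta)|\le C\tau^j$. Since $\mu\le\kappa\tau$, interior estimates give $|D^ju(x)|\le C\tau^{j+n/2}\|u\|_{B_{1/\tau}(x)}$ on the support of the commutator. For large $\tau$ each of these balls lies in $O\setminus K$ or in $O\cap\{\tau d\le4M\}$. Therefore
\begin{equation}\label{layer}
 \|\omega u\|_O\le C\mathcal E+C\|\omega u\|_{K\cap\{\tau d\le4M\}} .
\end{equation}

\emph{Step 2. Blow-up.}
If the assertion fails, there is a sequence with $\delta\to0$, $\tau\to\infty$, $\mu\le\kappa\tau$ and $\mathcal E/\|\omega u\|_O\to0$. We can then drop $\mathcal E$ from \eqref{layer}. For a fixed $R=R(n,M)$, the layer in \eqref{layer} is covered by balls $B_{R/\tau}(x_i)$ that meet $K$, where the $x_i$ are graph points over $\tau^{-1}\mathbb Z^{n-1}$. Also $\sum_i(1+\tau|x-x_i|)^{-n}\le C$ for all $x$. Comparing the sums over $i$, we find one of these points, $x_*$, with
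\[
 0<\int_O(1+\tau|x-x_*|)^{-n}\omega^2u^2\le C\int_{B_{R/\tau}(x_*)}\omega^2u^2 .
\]
Along a subsequence, $\mu/\tau$ converges and $x_*\to x_\infty\in K\cap\Pi$. The vector $a=\nabla\varphi(x_\infty)$ has $a_n>0$, and $\tau(\varphi(x_*+y/\tau)-\varphi(x_*))\to a\cdot y$ locally uniformly. Moreover $\tau d(x_*+y/\tau)\le C|y|$.

Normalize $u(x_*+y/\tau)$ to have norm one on $B_R$. By the last display these functions are bounded in $L^2$ on every fixed ball. Lemma~\ref{compact} gives a limit $U\in\A(\R^n_+,\R^n,\lim\mu/\tau)$ with
\[
 \|U\|_{B_R}=1,\qquad\int(1+|y|)^{-n-6}e^{2a\cdot y}U^2<\infty .
\]
This contradicts Lemma~\ref{liouville}.
\end{proof}

\section{Zero-free cubes at bounded index}\label{a:low}

\noindent\textbf{Role in the main text.}\enspace
This appendix proves Proposition~\ref{low}, which bounds $S$ in Theorem~\ref{local}. We first study flat biharmonic limits, through a decomposition of the kind used in Duffin's reflection formula \cite{Duf}.

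\begin{lemma}[The harmonic part of a flat solution]\label{decomp}
Let $U\in\A(\R^n_+,B_2,0)\cap L^2(B_2)$ and $W=\partial_nU-\frac12x_n\Delta U$. Then $W$ is harmonic in $B_2^+$ and
\[
 U=x_nW+x_n^3g\quad\text{in }B_2^+,
\]
with $g$ analytic in $B_2$. The even extension of $W$ is in $H^1_{\rm loc}(B_2)$, and its positive and negative parts $W^\pm$ are subharmonic. Finally,
\[
 \|W\|_{L^\infty(B_{3/2})}+\|g\|_{C^1(B_{3/2})}\le C_n\|U\|_{B_2}.
\]
\end{lemma}
\begin{proof}
Since $\Delta U$ is harmonic, so is $W$. Interior estimates on Whitney cubes bound $x_n\nabla\Delta U$ locally in $L^2$ by $\Delta U$. Thus $W$ is locally $H^1$ up to $\Pi$, with norm controlled by \eqref{cacc}. The tangential mollifications satisfy
\[
 W_\epsilon=\partial_nU_\epsilon,\qquad\partial_nW_\epsilon=\tfrac12\partial_n^2U_\epsilon\qquad\text{on }\Pi .
\]
So the biharmonic function $U_\epsilon-x_nW_\epsilon$ vanishes on $\Pi$ together with its normal derivative and its Laplacian. Its odd extension is biharmonic. Letting $\epsilon\to0$, we see that $U-x_nW$ extends to an odd biharmonic function with zero normal derivative on $\Pi$. This gives $g$ and its bound.

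By the same trace identities, $2\int_{\R^n_+}\nabla W_\epsilon\cdot\nabla(\chi W_\epsilon)$ equals the right side of \eqref{green}. Hence the even extension satisfies
\begin{equation}\label{Wsign}
 \int\nabla W\cdot\nabla(\chi W)\le0\qquad(0\le\chi\in C_c^\infty(B_2)).
\end{equation}
In particular $W^2$ is subharmonic, which gives the supremum bound. By mollification, \eqref{Wsign} now extends to compactly supported $0\le\chi\in H^1\cap L^\infty$. Let $\theta$ be smooth and nondecreasing, zero on $(-\infty,1]$ and one on $[2,\infty)$. For a test function $\zeta\ge0$, the choice $\chi=\zeta\,\theta(W/\epsilon)/W$ gives $\int\theta(W/\epsilon)\nabla W\cdot\nabla\zeta\le0$. As $\epsilon\to0$ this shows that $W^+$ is subharmonic. The same argument applies to $-W$.
\end{proof}

The barrier in the next proof is a familiar device from the obstacle problem \cite{Caf}. A related barrier gives zero-free cubes for the Robin Laplacian in \cite{LTYR}.

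\begin{lemma}[Stability of the models]\label{stable}
There are dimensional $\Lambda\ge3$, $\eta>0$ and $C_3$ with the following property. Let $\mathcal M$ be $\G$ or $\T$, and let $U\in\A(\R^n_+,B_3,0)$ lie within distance $\eta$ of $\mathcal M$. If $\mathcal M=\T$, assume also $W\equiv0$. Then $U>0$ in $B_{1/4}^+$. Moreover, for $x\in\Pi\cap B_{1/10}$ and $\rho\le1/100$, a multiple of $U(x+\rho\,\cdot)$ lies within distance $C_3\rho$ of $\mathcal M$.
\end{lemma}
\begin{proof}
\emph{Step 1. Choice of $\Lambda$.}
Let $H>0$ be harmonic in $B_{12}^+$, with subharmonic even extension. For $0<t<4$, the Poisson formula in $B_8^++te_n$ and Harnack's inequality give $\int_{|y'|<4}H(y',t)\,dy'\le CH(e_n)$. Hence $\sup_{B_3^+}H\le C\int_{B_4^+}H\le\Lambda H(e_n)$, with a dimensional $\Lambda\ge3$.

\emph{Step 2. Positivity near $\G$.}
Let $U_i\in\A(\R^n_+,B_3,0)$ converge in $L^2(B_3)$ to $(x_n)_+W_0\in\G$. By the Harnack and Hopf inequalities, $W_0\ge c_0x_n$ in $B_1^+$, with $c_0=c_0(n)$. The formulas for $W_i$ and $g_i$ show that $W_i\to W_0$ and $g_i\to0$ locally uniformly in $B_2^+$. By the bounds of Lemma~\ref{decomp}, $g_i\to0$ uniformly in $B_1^+$ and $W_i^-\to0$ in $L^1(B_{3/2})$. Subharmonicity then gives $W_i^-\to0$ uniformly in $B_1$.

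For $z\in\R^{n-1}$ with $|z|\le1/2$, put
\[
 P=|x'-z|^2-(n-1)x_n^2,\qquad\mathcal C=\{|x'-z|<1/4,\ |x_n|<1/(8n)\}.
\]
For large $i$, uniformly in $z$, the function $W_i+c_0P$ is positive near $\partial\mathcal C$. Thus, for $\epsilon>0$, $\phi=(W_i+c_0P+\epsilon)^-$ has compact support in $\mathcal C$. In the strip $c_0nx_n^2<\epsilon$, the inequality $\phi>0$ implies $W_i<0$. Let $\zeta(x_n)\ge0$ be a cutoff supported in this strip and equal to one near $\Pi$. Since $P$ is harmonic, and $W_i$ is harmonic off $\Pi$,
\[
 -\int_{\mathcal C}|\nabla\phi|^2=\int_{\mathcal C}\nabla W_i\cdot\nabla(\zeta\phi)
 =-\int_{\mathcal C}\nabla W_i^-\cdot\nabla(\zeta\phi)\ge0 .
\]
So $\phi=0$ for every $\epsilon$, and $W_i(z,t)\ge c_0(n-1)t^2$ for $0<t<1/(8n)$. Together with the interior convergence, this gives $W_i>0$ in $B_{1/2}^+$. The Harnack and Hopf inequalities now yield $W_i\ge c_1x_n$ in $B_{1/4}^+$, with $c_1=c_1(n)$.

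\emph{Step 3. Rescaling.}
Since $\G$ is compact, Step 2 shows that for small $\eta$ every $U$ within distance $\eta$ of $\G$ has $W\ge c_1x_n$ and $|g|\le c_1$ in $B_{1/4}^+$. Then $U>0$ there, and on $B_3^+$
\[
 \frac{U(x+\rho y)}{\rho W(x+\rho e_n)}=y_n\frac{W(x+\rho y)}{W(x+\rho e_n)}+O(\rho).
\]
The main term belongs to $\G$ by Step 1.

If $\mathcal M=\T$, then $U=x_n^3g$. The $C^1$ bound and the closeness to $x_n^3$ give $g\ge1/2$ in $B_1^+$ for small $\eta$. Hence $U>0$ there, and $U(x+\rho y)/(\rho^3g(x))=y_n^3+O(\rho)$ on $B_3^+$.
\end{proof}

\begin{lemma}[Existence of a model point]\label{point}
Let $U\ne0$ be as in Lemma~\ref{decomp}. Every open disc in $\Pi\cap B_1$ contains a point $z$ at which
\[
 \rho^{-j}U(z+\rho y)\to c\,(y_n)_+^j\quad\text{in }L^2_{\rm loc}(\R^n)\text{ as }\rho\to0,
\]
for some $c\ne0$ and $j\in\{1,2,3\}$. One can take $j\le2$ unless $W\equiv0$.
\end{lemma}
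\begin{proof}
By Fatou's theorem the bounded harmonic function $W$ has nontangential limits almost everywhere on the disc. A point with a nonzero limit gives $j=1$, by dominated convergence. If there is no such point, $W$ has zero trace on the disc and its odd extension is harmonic across it. A point where $\partial_nW\ne0$ then gives $j=2$. If there is none, $W\equiv0$ and $U=x_n^3g$. In that case $g$ cannot vanish on the whole disc, since the analytic biharmonic function $x_n^3g$ would have zero Cauchy data there. A point where $g\ne0$ gives $j=3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{low}]
Decrease $\eta$ so that $2\eta\le\|(y_n)_+^3\|_{B_{1/2}}$. After rescaling, the balls in the definition of $N(Q)$ lie between $B_{1/2}$ and $B_3$. Hence type $\T$ implies $N(Q)\le N_1(n)$. Choose $J\ge4A_1+4$ with $2^{-J}\le\min\{1/100,\eta/(2C_3)\}$.

Suppose one of the remaining assertions fails with $\delta_*=1/i$ and $j_0=i$, for infinitely many $i$. Rescale so that $x_Q=0$ and $r_Q=1$. The cube $Q$ and its descendants are then independent of $i$.

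In cases (i) and (ii), multiply $u_i$ by the constant that puts it within distance $\eta$ of the model set. In case (iii), normalize $\|u_i\|_{B_2}=1$, so that $\|u_i\|_{B_1}\ge e^{-N_0}$. Lemma~\ref{compact} gives a nonzero flat limit $U$ with $\mu=0$. In the first two cases $U$ is within distance $\eta$ of the same model set, by compactness of that set and Fatou's lemma.

Two properties pass from $U$ to $u_i$ for large $i$. First, if $U>0$ in $B_{1/4}^+$, then $u_i$ has no zeros in the band of $Q$, because the bands stay in a compact subset of $B_{1/4}^+$. Second, for each fixed proper descendant $q$, the rescalings of $u_i$ at $q$ converge in $L^2(B_3)$ to that of $U$. So if $q$ has a type for $U$ with $\eta/2$ in place of $\eta$, it has that type for $u_i$.

In case (i), and in case (ii) with $W\equiv0$, Lemma~\ref{stable} now shows that $b(Q)=0$ and that all children keep the type. This is a contradiction.

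In the other cases, take $z$ in the interior of $Q$ from Lemma~\ref{point}. The profiles $(y_n)_+^j$ are invariant under tangential translations. Hence a sufficiently small descendant containing $z$ has, for $U$ and with $\eta/2$, type $\G$ if $j\le2$ and type $\T$ if $j=3$. In case (ii) we have $W\not\equiv0$, so we can take $j\le2$. This is again a contradiction.
\end{proof}

\end{document}
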